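\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\be}{{\mathbf e}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\SX}{{\mathbb X}}
\newcommand{\SN}{{\mathbb N}}
\newcommand{\cL}{{\mathbf L}_m^{{\rm ch},t}}
\newcommand{\ch}{\mathfrak{CG}_m^t}
\newcommand{\tg}{{\tilde g}}
\newcommand{\tmu}{{\tilde\mu}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\sgn}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chebyshev greedy algorithms without truncation]{Lebesgue inequalities for Chebyshev greedy algorithms without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
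We give a short, self-contained proof of the upper bound of Bern\'a, Blasco, Garrig\'os, Hern\'andez and Oikhberg for the Lebesgue parameters of the weak Chebyshev thresholding greedy algorithm, with the same constants. The truncation operator used in earlier proofs is replaced by a single greedy projection. The argument also repairs a step of the original proof when $t<1$. In $p$-Banach spaces it removes the exponent $1+1/p$ from a recent bound of Berasategui, Bern\'a, Chu and Garc\'ia.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\SX$ is a real or complex Banach space and $\{\be_n,\be_n^*\}_{n=1}^\infty\subset\SX\times\SX^*$ satisfies
\begin{itemize}
\item[a)] the sequences $\{\be_n\}$ and $\{\be_n^*\}$ are bounded;
\item[b)] $\be_n^*(\be_j)=\delta_{n,j}$;
\item[c)] the linear span of $\{\be_n\}$ is dense in $\SX$.
\end{itemize}
This covers all seminormalized Markushevich bases; totality of $\{\be_n^*\}$ will not be needed. We abbreviate $x_n=\be_n^*(x)$. These coefficients tend to $0$ for each $x\in\SX$. For a finite set $A\subset\SN$ and a sequence $\e$ of scalars of modulus one, put
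\[
\SX_A=\operatorname{span}\{\be_n\}_{n\in A},\qquad
P_Ax=\sum_{n\in A}x_n\be_n,\qquad
\bone_{\e A}=\sum_{n\in A}\e_n\be_n .
\]

Let $0<t\le1$. A finite set $A$ is \emph{$t$-greedy} for $x$ if $|x_n|\ge t|x_j|$ whenever $n\in A$ and $j\notin A$. It is \emph{greedy} if this holds with $t=1$. The empty set is allowed. A \emph{Chebyshev $t$-greedy operator} $\ch$ selects, for each $x$, a $t$-greedy set $A$ with $|A|=m$, and returns a point of $\SX_A$ nearest to $x$. Its performance is measured by the least constant $\cL$ for which
\[
\|x-\ch x\|\le\cL\,\sigma_m(x),\qquad
\sigma_m(x)=\inf\{\|x-z\|: z\in\SX_B,\ |B|=m\},
\]
holds for all $x$ and all such operators.

The estimates below involve the following parameters. Each is the least constant in the inequality where it appears, for all vectors $y$ and all signs $\e,\eta$.
\begin{itemize}
\item Quasi-greedy parameters: for greedy sets $G'\subset G$ of $y$ with $|G|\le m$,
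\[
\|y-P_Gy\|\le g_m^c\|y\|,\qquad \|P_{G\setminus G'}y\|\le\tg_m\|y\|.
\]
\item Super-democracy parameters: for $|A|=|B|\le m$,
\[
\|\bone_{\e A}\|\le\tmu_m\|\bone_{\eta B}\|,\qquad\text{and}\qquad
\|\bone_{\e A}\|\le\tmu_m^d\|\bone_{\eta B}\|\ \text{ if }A\cap B=\emptyset.
\]
\item Constant coefficient parameter: for $B\subset A$ with $|A|\le m$,
\[
\|\bone_{\e B}\|\le\gamma_m\|\bone_{\e A}\|.
\]
\end{itemize}

Our purpose is to simplify the proof of the main estimate of Bern\'a, Blasco, Garrig\'os, Hern\'andez and Oikhberg \cite[Theorem 1.2]{BBGHO}.

\begin{theorem}\label{main}
For every $m\ge1$ and $0<t\le1$,
\begin{equation}\label{eq:main}
\cL\le g_{2m}^c+\frac2t\,\min\big\{\tg_m\tmu_m,\ \gamma_{2m}\tg_{2m}\tmu_m^d\big\}.
\end{equation}
\end{theorem}

Bounds of this type originate with Dilworth, Kalton and Kutzarova \cite[Theorem 3.2]{DKK}. They build an approximant in $\SX_A$ by truncating the coefficients of $x-z$, and must therefore estimate the norm of a nonlinear truncation operator. The later proofs known to us, in \cite{DKO,B,BBGHO} and most recently \cite{BBCG}, keep that construction.

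We delete the large coefficients of $x-z$ instead. The required norm estimate is then the definition of $g_{2m}^c$, so neither the truncation operator nor the lemma on its norm is needed. The two terms of the minimum come from stopping one list of indices at two different places. This dispenses with the lemma on non-greedy sets \cite[Lemma 2.3]{BBGHO}, and it closes a gap in the use of that lemma when $t<1$; see Remark \ref{gap}. We retain from \cite{DKK} the general plan of reducing the problem to a vector with small coefficients on $B\setminus A$.

If nothing at all is deleted, the same decomposition gives the other upper bound of \cite{BBGHO}, which is Theorem 1.1 there.

\begin{theorem}\label{linear}
With $\mathfrak K=\sup_{n,j}\|\be_n^*\|\|\be_j\|$, one has $\cL\le1+(1+\frac1t)\mathfrak Km$. For the summing basis, equality holds for every $m$ and $t$.
\end{theorem}

Avoiding truncation also improves what is known for $p$-Banach spaces, $0<p\le1$, where the triangle inequality reads $\|x+y\|^p\le\|x\|^p+\|y\|^p$ and the definitions above are unchanged. The \emph{squeeze symmetry parameter} $\lambda_m$ of \cite{AAB} is the least constant with
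\[
\min_{n\in G}|y_n|\,\|\bone_{\e D}\|\le\lambda_m\|y\|,\qquad G\text{ greedy for }y,\quad 1\le|D|=|G|\le m.
\]

\begin{theorem}\label{quasi}
For a system satisfying {\rm a)--c)} in a $p$-Banach space, and all $m\ge1$ and $0<t\le1$,
\[
(\cL)^p\le(g_{m-1}^c)^p+\frac1{2^p-1}\Big(\frac{2\lambda_m}t\Big)^p.
\]
\end{theorem}

For $t=1$ and $p<1$, the bound in \cite[Theorem 1.12]{BBCG} has order $\max\{(g_m^c)^{1+1/p},\lambda_m\}$. Theorem \ref{quasi} lowers it to $\max\{g_m^c,\lambda_m\}$.

Section \ref{prelim} proves the two elementary facts we use. Section \ref{proofs} contains the proofs of the three inequalities, and Section \ref{example} the case of equality in Theorem \ref{linear}. The lower bounds of \cite{BBGHO} in terms of democracy parameters are independent of these results and are not discussed.

\section{Preliminary results}\label{prelim}

Both lemmas are known, and each follows from one averaging identity. We write $\sgn a=a/|a|$, with $\sgn0=1$, and for finite $D$ we set
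\[
\varphi(D)=\sup_\e\|\bone_{\e D}\|.
\]
The first lemma is the usual convexity estimate. We prove it by dyadic expansion, as in \cite{AABW}, so that the proof also serves for $p<1$.

\begin{lemma}\label{convex}
If $|a_n|\le a$ for all $n\in D$, then $\|\sum_{n\in D}a_n\be_n\|\le a\,\varphi(D)$.
\end{lemma}

\begin{proof}
We may take $a=1$. Write each $|a_n|$ as $\sum_{j\ge1}\pm2^{-j}$ and multiply by $\sgn a_n$. This gives signs $\e^{(j)}$ with
\begin{equation}\label{dyadic}
\sum_{n\in D}a_n\be_n=\sum_{j\ge1}2^{-j}\,\bone_{\e^{(j)}D}.
\end{equation}
Now take norms.
\end{proof}

The second goes back to \cite{DKKT}. The form given here, and the averaging argument, are from \cite[Lemma 2.3]{BBG}.

\begin{lemma}\label{flat}
Let $G$ be a greedy set for $y$ on which $|y_n|\ge\beta>0$, and let $\eta_n=\sgn y_n$. Then $\beta\|\bone_{\eta G}\|\le\tg_{|G|}\|y\|$.
\end{lemma}

\begin{proof}
For $0\le s\le1$ the set $G_s=\{n\in G: s|y_n|>\beta\}$ is greedy for $y$. An index $n\in G$ lies outside $G_s$ exactly when $s\le\beta/|y_n|$. Hence
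\[
\beta\,\bone_{\eta G}=\int_0^1P_{G\setminus G_s}y\,ds,
\]
and the integrand is a step function of norm at most $\tg_{|G|}\|y\|$.
\end{proof}

\section{Proof of the main results}\label{proofs}

Fix $x\in\SX$, and let $A$ be the $t$-greedy set selected by $\ch$. Take any $z\in\SX_B$ with $|B|=m$, and put
\[
y=x-z,\qquad \al=\max_{n\notin A}|x_n|,\qquad D=B\setminus A,\qquad k=|D|=|A\setminus B|.
\]
In each theorem it suffices to bound $\|x-\ch x\|$ by the stated multiple of $\|y\|$. Since $y_n=x_n$ for $n\notin B$,
\begin{equation}\label{sizes}
|y_n|\le\al\quad\text{for }n\notin A\cup B,\qquad\quad |y_n|\ge t\al\quad\text{for }n\in A\setminus B.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1.} Move the large coefficients of $y$ into the approximant, by setting
\[
\La=\{n:|y_n|>\al\},\qquad v=z+P_\La y.
\]
By \eqref{sizes}, $\La\subset A\cup B$. So $\La$ is a greedy set for $y$ with at most $2m$ elements, and $v=P_Av+P_Dv$. As $x-v=y-P_\La y$, we get
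\begin{equation}\label{split}
x-P_Av=(y-P_\La y)+P_Dv.
\end{equation}
On $D$, the coefficients of both $x$ and $y-P_\La y$ have modulus at most $\al$, so $|v_n|\le2\al$ there. Since $P_Av\in\SX_A$, Lemma \ref{convex} gives
\begin{equation}\label{step1}
\|x-\ch x\|\le\|x-P_Av\|\le g_{2m}^c\|y\|+2\al\,\varphi(D).
\end{equation}

\emph{Step 2.} It remains to bound $\al\varphi(D)$, and we may assume $\al>0$ and $k\ge1$. List the finite set $\{n:|y_n|\ge t\al\}$ in order of nonincreasing $|y_n|$. Every initial segment $G$ of the list is greedy for $y$. With $\eta_n=\sgn y_n$, Lemma \ref{flat} gives
\begin{equation}\label{segment}
t\al\,\|\bone_{\eta G}\|\le\tg_{|G|}\|y\|.
\end{equation}
By \eqref{sizes} the list contains $A\setminus B$, hence at least $k$ indices outside $D$. We can therefore stop at either of two places.
\begin{itemize}
\item Stop when $|G|=k$. Then $|G|\le m$ and $\varphi(D)\le\tmu_m\|\bone_{\eta G}\|$.
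\item Stop when $|G\setminus D|=k$. Then $|G|\le2k\le2m$ and
\[
\varphi(D)\le\tmu_m^d\|\bone_{\eta(G\setminus D)}\|\le\tmu_m^d\,\gamma_{2m}\|\bone_{\eta G}\|.
\]
\end{itemize}
By \eqref{segment}, these two choices yield
\[
t\al\,\varphi(D)\le\min\big\{\tg_m\tmu_m,\ \gamma_{2m}\tg_{2m}\tmu_m^d\big\}\,\|y\|.
\]
Substituting in \eqref{step1} proves \eqref{eq:main}.\qed

\begin{remark}
The proofs modelled on \cite{DKK} use the truncation
\[
T_\al y=(y-P_\La y)+\al\bone_{\eta\La}
\]
where we use $y-P_\La y$. Three properties of this vector matter: it differs from $x$ by an element of $\SX_{A\cup B}$, its coefficients are bounded by $\al$, and its norm is controlled by $\|y\|$. The first summand already has all three. The second summand is what makes a truncation lemma necessary, and it is the source of the exponent $1+1/p$ in \cite{BBCG}.
\end{remark}

\begin{remark}\label{gap}
For the second term of the minimum, the argument in \cite[\S3.2]{BBGHO} uses the greedy set
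\[
(A\setminus B)\cup\{n:|y_n|>\delta\},\qquad\delta=\min_{n\in A\setminus B}|y_n|,
\]
and asserts that it lies in $A\cup B$. This is true for $t=1$, but for $t<1$ the set can be arbitrarily large. Take $m=1$, $t=1/2$, $x=\be_1+2\sum_{n=2}^N\be_n$, $A=\{1\}$, $B=\{2\}$ and $z=2\be_2$. The set is then $\{1,3,4,\dots,N\}$. Step 2 avoids the problem because it compares $D$ with the positions of the $k$ largest coefficients of $y$ outside $D$, which need not be $A\setminus B$.
\end{remark}

\subsection{Proof of Theorem \ref{linear}}

With $\La=\emptyset$, identity \eqref{split} reads $x-P_Az=y+P_Dz$. If $D\ne\emptyset$, pick $j\in A\setminus B$. For $n\in D$ we have $|z_n|\le|y_n|+|x_n|\le|y_n|+|y_j|/t$, so $\|z_n\be_n\|\le(1+\frac1t)\mathfrak K\|y\|$. Summing these at most $m$ terms proves the inequality. Equality for the summing basis is checked in Section \ref{example}.\qed

\subsection{Proof of Theorem \ref{quasi}}

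If $k=0$, then $z\in\SX_A$, and the claim follows from $g^c_{m-1}\ge1$. Otherwise take a greedy set $G$ for $y$ with $|G|=k$, and let $\beta=\min_{n\in G}|y_n|$. By \eqref{sizes}, $\beta/t\ge\al$.

The construction in Step 1 only requires a level that bounds $|x_n|$ off $A$, so we may carry it out at level $\beta/t$. We obtain \eqref{split} with $|v_n|\le2\beta/t$ on $D$ and with
\[
\La=\{n:|y_n|>\beta/t\}\subsetneq G.
\]
In particular $|\La|\le m-1$. Apply the $p$-triangle inequality to \eqref{split} and \eqref{dyadic}:
\[
\|x-\ch x\|^p\le(g_{m-1}^c)^p\|y\|^p+\Big(\frac{2\beta\,\varphi(D)}t\Big)^p\sum_{j\ge1}2^{-jp}.
\]
The series equals $1/(2^p-1)$, and $\beta\varphi(D)\le\lambda_m\|y\|$ by definition.\qed

\begin{remark}
In a Banach space, Lemma \ref{flat} gives $\lambda_m\le\tg_m\tmu_m$. So the first of the two bounds in \eqref{eq:main} holds with $g_{m-1}^c$ in place of $g_{2m}^c$.
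\end{remark}

\section{Example: the summing basis}\label{example}

The following is a variant of the computation in \cite[\S4.1]{BBGHO}. Complete $c_{00}$ under the norm $\|a\|=\sup_N|\sum_{n\le N}a_n|$. For the unit vector basis, $\mathfrak K=2$. Let $x=y+z$, where
\[
y=\be_1+2\sum_{n=2}^{3m+1}(-1)^{n+1}\be_n,\qquad z=2\Big(1+\frac1t\Big)\sum_{j=1}^m\be_{2j}.
\]
Then $\sigma_m(x)\le\|y\|=1$. All coefficients of $x$ have modulus at most $2/t$, so $A=\{2m+2,\dots,3m+1\}$ is $t$-greedy for $x$. For every $u\in\SX_A$, the first $2m+1$ coefficients of $x-u$ add up to $1+2(1+\frac1t)m$. Hence $\cL\ge1+(1+\frac1t)\mathfrak Km$, which completes the proof of Theorem \ref{linear}.

\end{document}
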